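# Topological band insulators without hidden translational symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** A disordered lattice can have exact topological bands when its building blocks share one isospectral reduction. We observe that every such lattice is a crystal written in a random local basis, and we prove that this hidden periodicity is unnecessary. Starting from any finite-range Bloch Hamiltonian, in any dimension and symmetry class, we insert randomly wandering reflectionless walls. Every wall pattern gives a finite-range Hamiltonian with the spectrum and strong topological invariant of the parent crystal, a complete set of explicit extended eigenstates, and exactly solvable boundaries. Whenever the parent has a dispersive band, the walls can be chosen so that the density of states is not that of any finite-range crystal. For identical walls, and parents with a simple band bottom and no flat band, we determine exactly which patterns are crystals in disguise. Rough patterns admit no hidden translation in any direction. Examples include a chain of non-cospectral cells and a Chern insulator built on random lozenge tilings.

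---

*Introduction*—Topological band theory assigns invariants to Bloch states, and so takes a periodic lattice as its starting point [1,2]. The strong invariants survive the loss of periodicity [3,4], and amorphous topological insulators are well established [5,6]. Bloch waves are much more fragile, since disorder usually scatters or localizes them.

Several constructions preserve extended states. Commuting transfer matrices give continuous bands in quasi-one-dimensional chains [7]. Correlated potentials in higher dimensions let extended and localized states coexist [8]. Supersymmetric transformations give disordered potentials isospectral to a crystal [9], and disorder can be tailored to support a prescribed extended state [10]. Closest to this work, Wang, Lin and Zuo [11] used isospectral reduction (ISR) to build random chains with topological bands, in-gap edge states and extended bulk states. They concluded that topological bands do not require translational symmetry.

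As we show below, a change of basis inside each cell makes the chains of Ref. [11] periodic. Must exact topological bands always come with such a hidden translational symmetry? If not, which phases can exist without it? We answer both questions. Every finite-range crystal has disordered versions with the same bands and topology (Theorem 1). Unless all its bands are flat, some of these versions cannot be made periodic by any local change of basis (Theorem 2). For a broad class of parents we also find the exact criterion for hidden periodicity, and exclude hidden translations in every direction (Theorem 3). All results are analytic.

*Method*—We call $H$ a **hidden crystal** if, in some orthonormal basis of orbitals with supports of uniformly bounded diameter, it is the direct sum of a periodic Hamiltonian on some $\mathbb Z^{d'}$ and decoupled levels. The cells of this crystal may lie irregularly in the sample. We require only that bounded distances in $\mathbb Z^{d'}$ correspond to bounded distances in the sample, and conversely.

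**Proposition.** *Let clusters of bounded size be coupled periodically through their retained sites. If they all have the same ISR, the system is a hidden crystal.*

*Proof.* Write the ISR of a cluster as $H_0+C^\dagger(E-A)^{-1}C$, where $A$ acts on the eliminated sites. Expanding in $1/E$ shows that any two clusters have the same $H_0$ and satisfy $C^\dagger A^nC=C'^\dagger A'^nC'$ for all $n\ge0$. Hence $A^nCu\mapsto A'^nC'u$ preserves inner products. It extends to a unitary between the spans of these vectors that takes $(A,C)$ to $(A',C')$. The orthogonal complements are invariant and decoupled from the retained sites. Map every cluster to one reference cluster in this way. ∎

This is the uniqueness argument for minimal realizations [12]. Reference [11] already notes such a decomposition for its diamond-trimer chain. In its diamond-tetratomic chain, a Hadamard transformation of the two eliminated sites turns one cell into the other.

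To go beyond cospectral cells, we deform the translation operators. Label cells by $r=(x,y)\in\mathbb Z\times\mathbb Z^{d-1}$, with $N$ orbitals per cell. A *row* is a set of fixed $y$. Distances use the $\ell^1$ norm, and $\int_k$ is the normalized Brillouin-zone integral. The parent crystal is any Hermitian finite sum $h(k)=\sum_q h_qe^{ik\cdot q}$, with bands $E_\beta(k)$ and normalized eigenvectors $u_\beta(k)$.

A **wall pattern** is a family of integers $s_m(y)$, $m\in\mathbb Z$, such that

$$s_{m+1}(y)\ge s_m(y)+2,\qquad |s_m(y+e_j)-s_m(y)|\le1\quad(j\ge2).\tag{1}$$

Wall $m$ occupies the cells $(s_m(y),y)$ and has a strength $a_m\in(-1,1)$. Put $\sigma(r)=1$ on walls and $\sigma(r)=0$ elsewhere. Define the *height* $\eta(r)=m$ for $s_{m-1}(y)<x\le s_m(y)$, and the local strength $a(r)=\sigma(r)a_{\eta(r)}$. The height changes by at most one between neighboring cells.

With $\rho=\sqrt{1-a^2}$, let

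$$G_a=\begin{pmatrix}\rho&-a\\ a&\rho\end{pmatrix}$$

act on the amplitudes of two adjacent cells in a row, ordered from left to right. We define $d$ operators that do not touch the orbital index.

- $T_1$ applies $G_{a_m}$ to the cells $(s_m,s_m+1)$, for every wall and row. It then shifts $\psi(r)\to\psi(r+e_1)$.
- $T_j$, for $j\ge2$, first shifts $\psi(r)\to\psi(r+e_j)$. Then, in row $y$, for every wall with $s=s_m(y)$ different from $s'=s_m(y+e_j)$, it applies $G_{a_m}^{\,s-s'}$ to the cells $\{s,s'\}$.

By Eq. (1), the pairs rotated by any one $T_j$ are disjoint. Each $T_j$ is therefore real orthogonal, with range at most 2. The disordered Hamiltonian is

$$H=\sum_q T_1^{q_1}\cdots T_d^{q_d}\otimes h_q .\tag{2}$$

Its range is at most twice that of the parent, and each hopping depends only on nearby walls.

To solve it, set $z=e^{ik_1}$ and

$$\gamma_a=\frac{\rho}{1-az},\qquad b_a=\frac{z-a}{1-az}=ze^{i\vartheta_a},\qquad \vartheta_a=2\sum_{l\ge1}\frac{a^l}{l}\sin lk_1 .$$

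Note that $P_a:=|\gamma_a|^2=1+\vartheta_a'$. Let $\Theta_0=0$ and $\Theta_{m+1}=\Theta_m+\vartheta_{a_m}$. The waves that replace $e^{ik\cdot r}$ are

$$w_r(k)=e^{ik\cdot r+i\Theta_{\eta(r)}(k_1)}\,\gamma_{a(r)},\qquad (Wf)(r)=\int_k w_r(k)f(k).\tag{3}$$

Within one row these are the classical Takenaka-Malmquist functions [13]. Matrices of multiplication by $z$ in such bases are also known [13,14]. The additional observation used here is that neighboring rows may carry different bases while all $d$ translations remain of finite range.

**Theorem 1.** *For every parent, wall pattern and choice of strengths:*

*(a) $W$ is unitary and $H=WhW^\dagger$. The spectrum equals that of the parent, and is purely absolutely continuous apart from the parent's flat bands. The waves $w_r(k)u_\beta(k)$ form a complete set of eigenstates. Their density is $1$ off the walls and $P_{a_m}(k_1)$ on wall $m$.*

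*(b) $H$ has every on-site unitary, time-reversal, particle-hole and chiral symmetry of the parent. If the parent is an insulator, $H$ has the same strong topological invariant.*

*(c) The restriction of $H$ to any union of complete rows is unitarily equivalent to the same restriction of the parent. For $d=1$ the same holds for half-lines.*

*Proof.* (a) Fix a row and drop the transverse plane wave. Then $w_x=B_x\gamma_{a(x)}$, where $B_x=z^xe^{i\Theta_{\eta(x)}}$ is unimodular and $B_{x+1}=B_xb_{a(x)}$.

Let $\mathbb H$ be the Hardy space, the closed span of $1,z,z^2,\dots$. The unit vector $\gamma_a$ spans the orthogonal complement in $\mathbb H$ of the functions vanishing at $z=a$, and those functions form $b_a\mathbb H$. Hence

$$B_x\mathbb H=\mathbb Cw_x\oplus B_{x+1}\mathbb H .\tag{4}$$

At least one of any two consecutive factors $b_{a(x)}$ equals $z$. Thus $B_{2n}\mathbb H\subset z^nB_0\mathbb H$ and $B_{-2n}\mathbb H\supset z^{-n}B_0\mathbb H$ for $n\ge0$. The spaces $B_x\mathbb H$ therefore have trivial intersection and dense union in $L^2$. By Eq. (4), the $w_x$ form an orthonormal basis. Restoring the transverse plane waves shows that $W$ is unitary.

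Direct multiplication gives

$$G_a\begin{pmatrix}\gamma_a\\ b_a\end{pmatrix}=\begin{pmatrix}1\\ z\gamma_a\end{pmatrix}.\tag{5}$$

For a wall at $s$ we have $(w_s,w_{s+1})=B_s(\gamma_a,b_a)$ and $z(w_{s-1},w_s)=B_s(1,z\gamma_a)$. Elsewhere $w_{x+1}=zw_x$. Hence $T_1w=zw$.

Moving the wall from $s$ to $s+1$ changes $(w_s,w_{s+1})$ from $B_s(\gamma_a,b_a)$ to $B_s(1,z\gamma_a)$, and changes nothing else. By Eq. (5), the rotations in $T_j$ exactly undo the wall moves between neighboring rows. Hence $T_jw=e^{ik_j}w$ for every $j$.

It follows that $T_j=We^{ik_j}W^\dagger$. The $T_j$ commute, and $H=WhW^\dagger$. The spectral type is then the standard one for a periodic operator [15].

(b) An on-site symmetry is a relation $Uh_qU^\dagger=\pm h_q$ or $Uh_q^*U^\dagger=\pm h_q$, valid for all $q$. It passes to Eq. (2) because the $T_j$ are real.

Now replace each $a_m$ by $\lambda a_m$, with $0\le\lambda\le1$. Since $G_a$ is uniformly continuous in $a$, this is a norm-continuous path from the parent to $H$. The spectrum, the symmetries and the bound on the range are fixed along it. The strong $\mathbb Z$ and $\mathbb Z_2$ invariants of all ten classes are indices of Fredholm operators built from the Fermi projector and the position operators. They are constant along such gapped paths [3,4].

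(c) Let $W_0$ be the ordinary Fourier transform. The unitary $WW_0^\dagger$ maps the parent to $H$ and preserves every row, which proves the first claim. For $d=1$, Eq. (4) shows that the $w_x$ with $x\ge x_0$ span $B_{x_0}\mathbb H$, while the plane waves span $z^{x_0}\mathbb H$. These spaces, and likewise their complements, differ by a scalar phase function, which commutes with $h(k)$. ∎

*The dimer-square model*—The simplest example has the Su-Schrieffer-Heeger chain [16] as its parent. Its bonds are $t_1>0$ on $\mathrm A_x\mathrm B_x$ and $t_2>0$ on $\mathrm B_x\mathrm A_{x+1}$. Equation (2) becomes

$$H=\begin{pmatrix}0&t_1+t_2T_1^\dagger\\ t_1+t_2T_1&0\end{pmatrix}.$$

A wall at $s$ replaces three consecutive bonds by a square:

| Bond | Hopping |
|---|---|
| $\mathrm B_{s-1}\mathrm A_s$ and $\mathrm B_s\mathrm A_{s+1}$ | $\rho t_2$ |
| $\mathrm A_s\mathrm B_s$ | $J=t_1+at_2$ |
| $\mathrm B_{s-1}\mathrm A_{s+1}$ | $-at_2$ |

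We draw two building blocks independently with equal probability. One is a plain dimer, and the other is a wall cell followed by a plain dimer.

Eliminating $\mathrm A_s$ and $\mathrm B_s$ gives the reduced hopping $-at_2+\rho^2t_2^2J/(E^2-J^2)$. For $a\ne0$ this differs from the plain cell, so the cells are not cospectral. Nevertheless, every realization has the bands $\pm|t_1+t_2e^{ik}|$, and all its bulk states are extended.

For $t_1<t_2$ the winding number is one, and the half-line $x\ge0$ has the zero mode

$$\psi_{\mathrm A}(x)=\gamma_{a(x)}(z_0)\prod_{0\le x'<x}b_{a(x')}(z_0),\qquad\psi_{\mathrm B}=0,\qquad z_0=-t_1/t_2 .$$

Indeed, $T_1(w/B_0)=z\,w/B_0$ is an identity of rational functions, and $(T_1\psi)(x)$ involves no cell to the left of $x$. The mode is bounded by a constant times $|z_0|^{x/2}$.

*DOS and wave-packet velocity*—Because $WW_0^\dagger$ is in general nonlocal, $H$ need not share the density of states (DOS) of its parent. From now on the walls have a density $p\in(0,1/2]$, in the sense that

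$$\eta(r)=px+o(|r|).\tag{6}$$

Their strengths are drawn independently from a law $\mu$, which may be a point mass. Define

$$\Omega(k_1)=1-p+p\int P_a\,d\mu(a)=1+2p\sum_{l\ge1}\mu_l\cos lk_1,\qquad \mu_l=\int a^l\,d\mu .$$

Let $X_j$ be the position operators, and let $\mathcal D$ be the set of states with $\||r|\psi\|<\infty$.

**Theorem 2.** *(a) Almost surely, the DOS per cell $\nu$ is given by*

$$\int f\,d\nu=\int_k\Omega(k_1)\operatorname{tr}f(h(k)).\tag{7}$$

*(b) For identical strengths and $\psi\in\mathcal D$, we have $t^{-1}e^{itH}X_je^{-itH}\psi\to V_j\psi$ as $t\to\infty$. On band $\beta$ the velocity is*

$$V=\big(\Omega^{-1}\partial_1E_\beta,\ \partial_2E_\beta,\dots,\partial_dE_\beta\big).\tag{8}$$

*(c) Suppose that the parent has a dispersive band. Take $a=\frac12\exp[-1/(2Z^2)]$, with $Z$ a standard Gaussian. For a suitable choice of the parent's lattice axes, $\nu$ is not proportional to the DOS of any finite-range crystal in any dimension, and $H$ is almost surely not a hidden crystal.*

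*Proof.* (a) By Theorem 1, $\operatorname{tr}\langle r|f(H)|r\rangle=\int_kP_{a(r)}\operatorname{tr}f(h)$. In the box $[-L,L]^d$, each row meets the walls with indices from $-pL+o(L)$ to $pL+o(L)$, uniformly in the row. The law of large numbers gives Eq. (7).

(b) Lift positions and momenta to $d+1$ dimensions:

$$\hat r=(r,\eta(r)),\qquad \hat k=(k,\vartheta_a(k_1)),\qquad w_r=e^{i\hat k\cdot\hat r}\gamma_a^{\sigma(r)} .$$

Differentiating $W^\dagger\psi=\sum_rw_r^*\psi(r)$ gives

$$i\partial_jW^\dagger\psi=(\partial_j\hat k)\cdot W^\dagger(\hat r\psi)+i(\partial_j\ln\gamma_a^*)\,W^\dagger(\sigma\psi).\tag{9}$$

This holds for finitely supported $\psi$, and by closure on $\mathcal D$.

Call an operator $A$ *sublinear* if, for every $\epsilon>0$, it obeys $\|A\psi\|\le\epsilon\||r|\psi\|+C_\epsilon\|\psi\|$ on $\mathcal D$. Since $[H,X_j]$ is bounded, $\psi_t=e^{-itH}\psi$ satisfies $\||r|\psi_t\|=O(t)$. Thus $\|A\psi_t\|=o(t)$ for every sublinear $A$.

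For $j\ge2$, the right side of Eq. (9) is $W^\dagger X_j\psi$. For $j=1$, Eq. (6) shows that it is $\Omega W^\dagger X_1\psi$ plus a sublinear term, with $\Omega=1+p\vartheta_a'\ge1/2$. On the left side, with $f=W^\dagger\psi$,

$$e^{ith}\,i\partial_j(e^{-ith}f)=i\partial_jf+\int_0^te^{it'h}(\partial_jh)e^{-it'h}f\,dt' .$$

After division by $t$, only the band-diagonal part of $\partial_jh$ survives. It equals $\partial_jE_\beta$ for almost every $k$, as in a crystal [17]. Dominated convergence gives Eq. (8).

(c) The DOS moments of a finite-range crystal are integer polynomials in finitely many hoppings, so they lie in a finitely generated field. Counting basis orbitals in large boxes shows that the DOS of a hidden crystal is a multiple of a crystal DOS, plus atoms at eigenvalues of $H$. Our $H$ has only finitely many eigenvalues. It therefore suffices to show that the moments $\mathcal M_n$ of $\nu$ lie in no finitely generated field.

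We first choose the axes. Write

$$\operatorname{tr}[h(k)\oplus h(-k)]^n=\sum_qc_{n,q}e^{ik\cdot q},\qquad c_{n,q}=c_{n,-q}.$$

These are the power sums of $2N$ eigenvalues. One of the first $2N$ is nonconstant, since otherwise all bands would be flat. Take $\lambda\in\mathbb R^d$ with rationally independent components. Among the points $q/n$ with $n\le2N$ and $c_{n,q}\ne0$, let $u$ maximize $\lambda\cdot u$. Then $\lambda\cdot u>0$.

By Newton's identities, the $n$th power sum is a polynomial of weight $n$ in the first $2N$. Hence all its frequencies obey $\lambda\cdot q\le n\lambda\cdot u$, with equality only for $q=nu$. The extreme coefficients $c_{n,nu}$, taken as zero when $nu\notin\mathbb Z^d$, obey the same identities. Therefore

$$c_{n,nu}=\zeta_1^n+\dots+\zeta_{2N}^n$$

for some complex numbers that are not all zero. By the Vandermonde determinant, this is nonzero for at least one of any $2N$ consecutive values of $n$.

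Choose the lattice basis so that $u=u_1e_1$ with $u_1>0$. Equation (7) gives

$$\mathcal M_n=\tfrac12c_{n,0}+p\sum_{1\le l\le nu_1}c_{n,le_1}\mu_l .\tag{10}$$

We have just shown that a set of integers $l$ of positive lower density occurs in these sums with nonzero coefficient.

For the stated law, a Gaussian integral gives $\mu_l=2^{-l}e^{-\sqrt l}$. Put $\xi_j=e^{-\sqrt j}$ for squarefree $j$. Then $l=jm^2$ gives $\mu_l=2^{-l}\xi_j^m$, so different $l$ give different monomials. The numbers $\sqrt j$ are algebraic and linearly independent over $\mathbb Q$. By the Lindemann-Weierstrass theorem [18], the $\xi_j$ are algebraically independent.

Suppose that a finitely generated field $K$ contains all $\mathcal M_n$. Enlarge it to contain $p$ and the hoppings of $h$. As the $\xi_j$ are adjoined one by one to both $K$ and $\mathbb Q$, the relative transcendence degree can drop only finitely often. Hence, for some $j_0$, the $\xi_j$ with $j>j_0$ are algebraically independent over $K'=K(\xi_j:j\le j_0)$.

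Integers with squarefree part at most $j_0$ have density zero. So some $\mathcal M_n$ in Eq. (10) is a nonconstant polynomial over $K'$ in the remaining $\xi_j$. This contradicts $\mathcal M_n\in K$. ∎

*Absence of hidden translations*—Theorem 2(c) uses random strengths. We now show that the geometry of the walls alone is enough. The $T_j$ commute with $H$, so the question is whether their powers, or any other symmetries, can move a local orbital far away without spreading it.

Let all walls have the same strength $a\ne0$. We assume that the parent has no flat band and has a **simple band bottom**. This means that its lowest energy is reached at a single momentum $k_*$, and that the eigenvalues tending to this energy form one $g$-fold degenerate band $E(k)$ near $k_*$, with positive definite Hessian. Let $\Pi(k)$ be the projector onto that band.

A **local symmetry** is a unitary $S$ that commutes with $H$, maps $\mathcal D$ into itself, and has sublinear commutators $[X_j,S]$. Every finite-range unitary symmetry qualifies, however large its range. We say that $S$ *carries $r$ to $q$ with width $R\ge1$* if, for each orbital $\alpha$, the part of $S|r,\alpha\rangle$ farther than $R$ from $q$ has norm at most $\epsilon_0$.

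Finally, define

$$Q(v,R)=\sup_{\delta\in\mathbb Z}\ \overline{\operatorname{dens}}\,\{r:\ |\eta(r+v)-\eta(r)-\delta|\le R\},$$

where $\overline{\operatorname{dens}}$ is the upper density in centered boxes. The pattern is **rough** if $Q(v,R)\to0$ as $|v|\to\infty$, for every $R$.

**Theorem 3.** *There are constants $\epsilon_0>0$ and $C$, depending only on $h$, $a$ and $p$, such that the following holds for every pattern obeying Eq. (6).*

*(a) If a local symmetry carries $r$ to $q$ and $r'$ to $q'$, both with width $R$, then*

$$\big|(\hat q-\hat r)-(\hat q'-\hat r')\big|\le CR .\tag{11}$$

*(b) If it carries one cell through the vector $v$ with width $R$, then the cells that it carries anywhere with width $R$ have upper density at most $Q(v,CR)$.*

*(c) $H$ is a hidden crystal if and only if $p$ is rational and $\eta(r)-px$ is bounded.*

Part (a) says that a hidden translation must move the height surface rigidly. For a rough pattern, part (b) then shows that a long translation in any direction fails on all but a vanishing fraction of the cells. The obstruction is thus present in typical regions of the sample.

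*Proof.* For $\psi\in\mathcal D$ we have $\|[X_j,S]\psi_t\|=o(t)$. By Theorem 2(b), $S$ commutes with $V$.

The states with energy sufficiently close to the minimum form an $S$-invariant subspace $\mathcal H_0$. In the momentum representation it consists of functions with values in $\operatorname{ran}\Pi(k)$, supported in a small neighborhood $O$ of $k_*$. The Jacobian of Eq. (8) at $k_*$ is $\operatorname{diag}(\Omega^{-1},1,\dots,1)$ times the Hessian of $E$, which is invertible. We can therefore choose $O$ so that the velocity determines $k$. It follows that on $\mathcal H_0$, $S$ commutes with every bounded scalar function of $k$.

We will also use the fact that the linear map $\tau\mapsto\nabla_k(\tau\cdot\hat k)$, from $\mathbb R^{d+1}$ to vector fields on any open set, is injective. This holds because $\vartheta_a'$ is analytic and nonconstant.

(a) Fix an orbital $\alpha$ and a smooth function $\chi$ with compact support in $O$, such that $\Psi=\chi\Pi e_\alpha$ has unit norm. Multiplication by $e^{i\hat k\cdot\hat r}(\gamma_a^*)^{-\sigma(r)}\chi\Pi$ commutes with $S$ and maps $|r,\alpha\rangle$ to $\Psi$. Its norm has a bound $C_0$ independent of $r$.

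Apply this operator to $S|r,\alpha\rangle$. Let $\phi$ be the part of $S|r,\alpha\rangle$ within distance $R$ of $q$, and let $\tau=\hat q-\hat r$. We obtain

$$\|S\Psi-e^{-i\tau\cdot\hat k}\Phi\|\le C_0\epsilon_0,\qquad \Phi=(\gamma_a^*)^{-\sigma(r)}\chi\Pi\,e^{i\hat k\cdot\hat q}\,W^\dagger\phi .\tag{12}$$

On the support of $\phi$, lifted positions lie within $2R$ of $\hat q$. Equation (9) therefore gives $\|\nabla\Phi\|=O(R)$, while $\|\Phi\|\le C_0$. The second pair of cells gives $\tau'$ and $\Phi'$ in the same way.

Suppose that $\Delta=\tau-\tau'\ne0$, and put $\omega=\nabla(\Delta\cdot\hat k)/|\Delta|$. This field and its derivatives are bounded uniformly in $\Delta$. By injectivity, $\langle\Psi,\omega^2\Psi\rangle\ge c>0$, also uniformly in $\Delta$. Consider

$$I=\int_k\omega^2\,e^{i\Delta\cdot\hat k}\,\Phi^\dagger\Phi' .$$

By Eq. (12), $I$ differs by $O(\epsilon_0)$ from $\langle S\Psi,\omega^2S\Psi\rangle=\langle\Psi,\omega^2\Psi\rangle$. Fix $\epsilon_0$ small enough that $|I|\ge c/2$. On the other hand,

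$$\omega^2e^{i\Delta\cdot\hat k}=\frac{\omega\cdot\nabla e^{i\Delta\cdot\hat k}}{i|\Delta|},$$

so integration by parts gives $|I|=O(R/|\Delta|)$. The two bounds prove Eq. (11).

(b) Let $S$ carry $r_0$ to $r_0+v$, and set $\delta=\eta(r_0+v)-\eta(r_0)$. If $S$ also carries $r$ to $q$, Eq. (11) reads

$$|q-r-v|+|\eta(q)-\eta(r)-\delta|\le CR .$$

Since $\eta$ is 1-Lipschitz, this implies $|\eta(r+v)-\eta(r)-\delta|\le CR$.

(c) Suppose that $H$ is a hidden crystal. It has no eigenvalues, so there are no decoupled levels. The translations $S_l$, $l\in\mathbb Z^{d'}$, of the hidden lattice are finite-range symmetries of $H$. The states $S_l|0,\alpha\rangle$ are supported within an $l$-independent distance of some cell $q_l$. Every cell lies within a fixed distance of some $q_l$.

On $\mathcal H_0$, $S_l$ is multiplication by a unitary $S_l(k)$ on $\operatorname{ran}\Pi(k)$. Applying it to the projections of the states $|0,\alpha\rangle$ gives

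$$S_l(k)=e^{-i\tau_l\cdot\hat k}\,\Pi\,\Phi_l\,\Pi,\qquad\tau_l=\hat q_l-\hat 0 .$$

Here $\Phi_l$ is a matrix of rational functions of the $e^{ik_j}$. It and its first derivatives are bounded uniformly in $l$. The determinant $D_l(k)$ of $S_l(k)$ on $\operatorname{ran}\Pi(k)$ is unimodular, so

$$\nabla\arg D_l=-g\,\nabla(\tau_l\cdot\hat k)+O(1)\tag{13}$$

uniformly in $l$ and in $k\in O$.

Now use $D_{nl}=D_l^n$. Replace $l$ by $nl$ in Eq. (13), divide by $n$, and let $n\to\infty$. By injectivity, $\tau_{nl}/n$ has a limit $\bar\tau_l$, and

$$D_l\propto e^{-ig\bar\tau_l\cdot\hat k},\qquad \tau_l-\bar\tau_l=O(1).$$

Equation (6) forces $\bar\tau_l=(v,pv_1)$ for some $v\in\mathbb R^d$. Hence $\eta-px$ is bounded on the cells $q_l$, and so everywhere.

Since the first coordinates of the $q_l$ are unbounded, $v_1\ne0$ for some $l$. At fixed transverse momentum,

$$D_l\propto z^{-g(1-p)v_1}\,b_a(z)^{-gpv_1}.$$

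But $D_l$ is algebraic in $z$, because $\Pi$ and $\Phi_l$ are. Its monodromy around both $z=0$ and $z=a$ is therefore finite. Both exponents are rational, and so is $p$.

Conversely, let $p$ be rational and $\eta-px$ bounded. The walls then lie within a bounded distance of the periodic pattern $s_m^0=\lfloor m/p\rfloor$. In successive rounds, move every wall in every row one cell toward its target. After $n$ rounds its position is the median of $s_m-n$, $s_m^0$ and $s_m+n$. The median is monotone in its arguments, so the spacings remain at least 2.

By Eq. (5), each round is implemented on the waves by one layer of disjoint two-cell rotations. A bounded number of layers therefore maps $H$ to the periodic Hamiltonian of the pattern $s^0$. ∎

The dimer-square chain has $p=1/3$ and a simple band bottom at $k=0$. Its pattern is almost surely rough, by the ergodic theorem and the central limit theorem for renewal processes. Two independently drawn building blocks thus already give topological bands without hidden periodicity.

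*The lozenge Chern model*—For a two-dimensional example, take the Qi-Wu-Zhang model [19] as parent, with Pauli matrices $\sigma_{1,2,3}$:

$$H=M\sigma_3+\sum_{j=1,2}\left(\frac{T_j-T_j^\dagger}{2i}\,\sigma_j+\frac{T_j+T_j^\dagger}{2}\,\sigma_3\right),\qquad0<M<2 .\tag{14}$$

We read the walls off a lozenge tiling of the plane. The lozenges with horizontal sides form noncrossing paths. In units of half an edge, these paths move by $\pm1$ per row and stay at least 2 apart, so they satisfy Eq. (1). Up to normalization, a linear term and a bounded error, $\eta$ is the height function of the tiling.

Draw the tiling from the ergodic Gibbs measure with equal densities of the three lozenges. This measure has positive entropy per site and obeys Eq. (6) with $p=1/3$. The height difference across a vector $v$ has variance growing as $\log|v|$, and is asymptotically Gaussian after centering and rescaling [20,21]. By the ergodic theorem, almost every tiling is rough.

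For every such tiling, Theorem 1 gives two absolutely continuous bands with Chern numbers $\pm1$. On the half-plane $y\ge0$, the chiral edge states are

$$\psi(x,y)=w_{(x,y)}(k_1,0)\,(-M-\cos k_1)^y\,u_-,\qquad E=-\sin k_1,$$

where $\sigma_1u_-=-u_-$ and $|M+\cos k_1|<1$. They are the images of the parent's edge states under $WW_0^\dagger$.

The parent in Eq. (14) belongs to the family of lattice Dirac models

$$h=\sum_j\Gamma_j\sin k_j+\Big(M+\sum_j\cos k_j\Big)\Gamma_0,$$

with anticommuting $\Gamma$ matrices. This family also contains the standard three-dimensional topological insulator and topological superconductors. Its bands satisfy

$$E^2=d+M^2+2M\sum_j\cos k_j+2\sum_{i<j}\cos k_i\cos k_j .$$

For $M>0$ this has a unique nondegenerate maximum at $k=0$, so Theorem 3 applies. In particular, for $a\neq0$ the lozenge Chern insulator almost surely has no hidden translation in any direction, although its bulk transport is ballistic.

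Rough patterns of positive entropy exist in every dimension. Take

$$F(r)=x+U+U_r+\sum_{j=1}^dY_j(r_j),\qquad s_m(y)=\min\{x:F(x,y)\ge3m\}.$$

Here $U$ is uniform on $[0,3)$, each $U_r$ is uniform on $[0,\frac14]$, and each $Y_j$ is a two-sided simple random walk with steps $\pm\frac14$. All are independent.

The increments of $F$ lie in $[\frac12,\frac32]$ along $x$ and in $[-\frac12,\frac12]$ in the other directions, which gives Eq. (1). Since $\eta=F/3+O(1)$, Eq. (6) holds with $p=1/3$. A height difference across $v$ contains $|v|$ independent steps, so $Q(v,R)=O(R/\sqrt{|v|})$ almost surely.

For the entropy, condition on $U$ and the $Y_j$. On an expected fraction $1/24$ of the cells, $F-U_r$ lies between $\frac1{16}$ and $\frac3{16}$ below a multiple of 3. These cells belong to a wall independently of each other, with probabilities in $[\frac14,\frac34]$. The entropy per cell is therefore positive.

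*Conclusion*—Exact topological bands require neither visible nor hidden translational symmetry. Cospectral cells always give a crystal in a random local basis. Reflectionless walls instead give finite-range disordered versions of any parent crystal, including metals and superconductors, in any dimension. Their DOS can differ from that of every finite-range crystal. Under the assumptions of Theorem 3, they are hidden crystals precisely when the height stays within a bounded distance of a rational plane.

As in Ref. [11], the hoppings obey exact relations. The gaps and strong invariants survive small local perturbations that respect the symmetries, but we make no such claim for the extended bulk states. The walls also single out one direction. Whether the same phenomenon occurs for statistically isotropic disorder is a question we leave open.
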